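\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\PPhi}{[\Phi]_{n,\varepsilon}}
\newcommand{\PI}{[\mathcal{I}]_{n,\varepsilon}}
\newcommand{\PC}{[\mathcal{C}]_{n,\varepsilon}}
\newcommand{\PS}{[\mathrm{S}]_{n,\varepsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Tight Guarantees for Online Selection over Time via Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{prophet inequality over time problem} (POT), a decision-maker sees $n$ IID values in sequence and chooses how long to hold each accepted value, giving up whatever arrives in the meantime. Perez-Salazar and Verdugo showed that a convex program in $n-1$ variables determines the worst-case competitive ratio of the optimal policy. To prove that the program is exact, they locate its minimizer by a continuation argument, extend the minimizer to an infinite sequence, and realize this sequence as the thresholds of a distribution.

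We give a short proof that uses none of these steps. Every interior point of the program describes a step function, and capping and sorting the steps produces an instance that is at least as hard, up to an arbitrarily small error. This proves exactness for all values of the program's parameter, including those that the original theorem excludes. Summation by parts then evaluates the program and gives the rest of the theorem. We also give a brief proof of their other theorem, that the best guarantee of a single threshold is $(1+e^{-2})/2$.
\end{abstract}

\section{Introduction}

A prophet inequality measures what is lost by deciding without knowledge of the future. In the classic problem, independent non-negative values with known distributions arrive one at a time, and a decision-maker may keep only one of them, at the moment it arrives. She can always secure half of the expected maximum, even with a fixed threshold, and no larger fraction is possible \citep{KS77,SC84}. When the values are independent and identically distributed (IID), the best fraction, or \emph{competitive ratio}, rises to about $0.745$ \citep{HK82,K86,CFHOV21}.

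This work concerns the \emph{prophet inequality over time} (POT) of \citet{APS25}. There are $n$ periods, and one IID value arrives in each. Whenever the decision-maker is free, she commits to the current value for a number of periods of her choice, within the horizon. She earns that value in each of these periods and misses the other values that arrive during them. The prophet earns, in each period, the largest value seen so far.

\citet{APS25} described the optimal policy. They proved a ratio of $0.396$ for one threshold, an asymptotic ratio of $0.598$ for many thresholds, and an upper bound of about $0.618$. \citet{PV24} then proved two tight results. Their Theorem~1 says that the best guarantee of a single threshold is $(1+e^{-2})/2$. Their main result, Theorem~2, identifies the ratio of the optimal policy for every $n$ through a finite convex program. Its proof rests on six lemmas, two propositions and eight auxiliary claims.

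\subsection{Our Contribution and Results}

We prove both theorems in full and keep their numbering. The two proofs are independent of each other. The only result about POT that we import is the recurrence for the optimal policy.

\medskip
\noindent\textbf{One threshold via a direct comparison.}
For the quantile $2/(n+1)$, the prophet earns at most $n$ times the mean of a value that passes the threshold. This observation and Jensen's inequality give the guarantee for all $n$, with no smoothing of the distribution. Tightness follows from a three-point instance and Rolle's theorem. The proof is in Section~\ref{sec:single}.

\medskip
\noindent\textbf{The optimal policy via sorting.}
The main theorem involves three programs with a parameter $\varepsilon$. The program $\PPhi$ ranges over distributions, $\PI$ ranges over infinite sequences of thresholds, and $\PC$ is a finite convex relaxation. The theorem of \citet{PV24} states that the last two have the same value for $0<\varepsilon\le\varepsilon_n'$, where $\varepsilon_n'$ is the point at which the first-order system of $\PC$ ceases to have a positive solution. It also states that $\varepsilon_n<\varepsilon_n'$, where $1/(1+\varepsilon_n)$ is the competitive ratio.

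We prove, for every $\varepsilon\ge0$, the cycle of inequalities
\[
\val\PC\le\val\PI\le\val\PPhi\le\val\PC .
\]
Once the objectives are written in a common form, the first inequality discards non-negative terms and the second is Jensen's inequality. The third is the new step. A point of $\PC$ is a step function that need not be increasing or bounded by one. We repair both defects by capping the steps and sorting them, and this can only lower the value of the optimal policy. Exactness therefore requires no information about the minimizer.

The first-order system enters only to prove $\varepsilon_n<\varepsilon_n'$ and to compute $\varepsilon_n$, and one identity does both. Table~\ref{tab:comparison} compares the two proofs, and the details are in Section~\ref{sec:optimal}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.1cm}|p{6.4cm}|p{5.1cm}|}
\hline
Step & \citet{PV24} & This work\\
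\hline\hline
From distributions to sequences & Jensen's inequality, growth of expected maxima, limit of the thresholds (Lemma 8) & Jensen's inequality (Lemma~\ref{lem:relax})\\
\hline
Truncation & Estimate of the tail (Lemma 5) & Discard non-negative terms (Lemma~\ref{lem:relax})\\
\hline
Exactness & Locate the minimizer, extend it, and realize infinite sequences (Lemmas 6, 7, 9) & Cap and sort any interior point (Lemma~\ref{lem:sort})\\
\hline
$\varepsilon_n<\varepsilon_n'$ & Continuation in $\varepsilon$ and a limit at the endpoint (Lemma 6) & Summation by parts (Lemma~\ref{lem:value})\\
\hline
\end{tabular}
\caption{The two proofs of the main theorem.}\label{tab:comparison}
\end{table}

We do not revisit the numerical bounds of \citet{PV24} for several thresholds, or the limit computation that leads them to the value $0.609$. Neither is part of the two theorems. The limit computation starts from the equations for $\varepsilon_n$ that we obtain in Theorem~\ref{thm:main}.

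\subsection{Related Work}

The three programs and the first-order system are due to \citet{PV24}, and we know of no other proof of their main theorem. Averaging a distribution between consecutive thresholds, and adding a rare large value to approach the worst case, go back to \citet{HK82}. \citet{BCDV24} used a related convex program to study competition complexity. \citet[Proposition~2.1]{Li26} recently gave a short derivation of the Hill--Kertz constants for the classic problem, using Jensen's inequality, tangent lines and a matching step distribution. Our Lemma~\ref{lem:value} is a tangent-line argument of the same kind; see also the conjugate duality approach of \citet{K86}. Li, like Perez-Salazar and Verdugo, builds the hard instance from a solution of the optimality equations. Sorting, a classical tool \citep[Chapter~X]{HLP52}, lets us start from an arbitrary point.

For one threshold, our bound on the prophet is the standard one of \citet{SC84}. The quantile $2/(n+1)$ and the constant $(e^2-3)/2$ come from \citet{PV24}. The shape of our three-point instance comes from \citet{APS25}, who used it to bound general policies.

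Other models of selection over time include the non-identical values of \citet{CO24} and the cost-minimization problem of \citet{D20}. \citet{CP26} found the exact ratio of a minimization variant by linear programming duality in quantile space.

\section{Preliminaries}

Let $\calF$ be the set of distribution functions of non-constant, non-negative random variables with finite mean, and let $X$ denote a variable with distribution $F\in\calF$. Put
\[
N=\frac{n(n+1)}2,\qquad P_n(t)=\sum_{\ell=1}^n(1-t^\ell).
\]
We write $G_n(F)$ for the expected reward of the optimal policy over $n$ periods. The prophet's expected reward is
\[
E_n(F)=\sum_{\ell=1}^n\EE[\max\{X_1,\dots,X_\ell\}]=\int_0^\infty P_n(F(x))\dd x .
\]
The worst-case ratio is $\gamma_n=\inf_{F\in\calF}G_n(F)/E_n(F)$, and we define $\varepsilon_n$ by $\gamma_n=1/(1+\varepsilon_n)$. Thus $\varepsilon_n$ is the least $\varepsilon\ge0$ such that $(1+\varepsilon)G_n\ge E_n$ on $\calF$.

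\begin{proposition}[{\citealp[Theorem~1]{APS25}}]
We have $G_1(F)=\EE[X]$ and $G_{j+1}(F)=\EE[X]+\EE[\max\{G_j(F),jX\}]$ for $j\ge1$.
\end{proposition}

The \emph{thresholds} of $F$ are $\tau_0=0$ and $\tau_j=G_j(F)/j$. If $F$ has mean one, then $\EE[\max\{s,X\}]=1+\int_0^sF(x)\dd x$ for $s\ge0$, and the recurrence becomes
\begin{equation}\label{eq:dp}
\tau_{j+1}=1+\frac{j}{j+1}\int_0^{\tau_j}F(x)\dd x\qquad(j\ge0).
\end{equation}

A \emph{single-threshold algorithm} chooses a number $\theta\ge0$, depending on $F$ and $n$. A value \emph{passes} if it exceeds $\theta$, with ties decided by independent coins of a fixed bias. The algorithm holds the first passing value until the end, and holds each earlier value for one period. The coins make every passing probability available; \citet{PV24} achieve this by perturbing the values. Let $\gamma_{n,1}$ be the infimum over $F\in\calF$ of the best ratio of such an algorithm.

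\section{Tight Guarantee for a Single Threshold}\label{sec:single}

In this section, we prove the following theorem of \citet{PV24}. It is the combination of Lemmas~\ref{lem:single-lower} and~\ref{lem:single-upper} below.

\begin{theorem}\label{thm:single}
We have $\inf_{n\ge1}\gamma_{n,1}=(1+e^{-2})/2$.
\end{theorem}

Suppose that a value passes with probability $q>0$, and let $m$ be its mean conditional on passing. In the $\ell$-th period the algorithm holds a passing value with probability $1-(1-q)^\ell$. The other values contribute at most $n\EE[X]$ in total. Hence the expected reward $\ALG$ satisfies
\begin{equation}\label{eq:alg}
mP_n(1-q)\le\ALG\le mP_n(1-q)+n\EE[X].
\end{equation}
Moreover, $m\le s+\EE[(X-s)^+]/q$ for every $s$, with equality at $s=\theta$.

\begin{lemma}\label{lem:single-lower}
For every $n\ge1$, we have $\gamma_{n,1}\ge(1+e^{-2})/2$.
\end{lemma}

\begin{proof}
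Take $q=2/(n+1)=n/N$. Since $\max_{i\le\ell}X_i\le\theta+\sum_{i\le\ell}(X_i-\theta)^+$, we have $E_n(F)\le n\theta+N\EE[(X-\theta)^+]=nm$. By \eqref{eq:alg},
\[
\frac{\ALG}{E_n(F)}\ge\frac{P_n(1-q)}n\ge1-\frac1n\sum_{\ell=1}^ne^{-2\ell/(n+1)}\ge1-\int_0^1e^{-2u}\dd u=\frac{1+e^{-2}}2 .
\]
The last inequality is Jensen's, because $\ell/(n+1)$ is the mean of the $\ell$-th smallest of $n$ independent uniform variables on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:single-upper}
We have $\limsup_{n\to\infty}\gamma_{n,1}\le(1+e^{-2})/2$.
\end{lemma}

\begin{proof}
Let $\kappa=(e^2-3)/2\approx2.19$ and $M=(1+\kappa/2)(1+e^{-2})/2\approx1.19$. Let $X$ equal $1+\kappa n$ with probability $n^{-2}$, equal $1$ with probability $n^{-1/2}-n^{-2}$, and equal $0$ otherwise. Then $\EE[X]\to0$, $\EE[(X-1)^+]=\kappa/n$, and
\[
\frac{E_n(F)}n=\frac{P_n(1-n^{-1/2})}n+\kappa P_n(1-n^{-2})\longrightarrow1+\frac\kappa2 .
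\]
It suffices to show that $\limsup\ALG/n\le M$ for any sequence of single-threshold algorithms. An algorithm with $q=0$ earns only $n\EE[X]$. For $q>0$, \eqref{eq:alg} gives
\[
\frac{\ALG}n\le\Big(1+\frac\kappa{nq}\Big)\frac{P_n(1-q)}n+\EE[X].
\]
Passing to a subsequence, assume that $nq\to x\in[0,\infty]$. Since $P_n(1-q)\le\min\{Nq,n\}$, the upper limit is at most $\kappa/2<M$ if $x=0$, and at most $1<M$ if $x=\infty$. Otherwise $P_n(1-q)/n\to\int_0^1(1-e^{-xu})\dd u$, and the required bound reads
\[
\psi(x):=Mx^2-(x+\kappa)(e^{-x}+x-1)\ge0 .
\]
By the choice of $\kappa$ and $M$, both $\psi$ and $\psi'$ vanish at $0$ and at $2$. As $\psi'''(x)=(x+\kappa-3)e^{-x}$ has a single, simple zero, Rolle's theorem allows $\psi$ at most four real zeros, counted with multiplicity. So $\psi$ has exactly two double zeros and never changes sign. It is positive for large $x$ because $M>1$.
\end{proof}

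\section{Tightness of the Convex Program via Sorting}\label{sec:optimal}

In this section, we prove the main theorem. Fix $n\ge2$ (clearly $\gamma_1=1$) and $\varepsilon\ge0$. We first recall the three programs and bring their objectives to a common form. We then state three lemmas and deduce the theorem from them. The lemmas are proved in Subsections~\ref{sub:cycle} and~\ref{sub:value}.

\paragraph{The Three Programs.}
Since $G_n$ and $E_n$ scale linearly with the values, we normalize the mean to one. The first program is
\[
\inf\big\{(1+\varepsilon)G_n(F)-E_n(F):F\in\calF\text{ has mean one}\big\}.\tag*{$\PPhi$}
\]
Its value is non-negative exactly when $\varepsilon\ge\varepsilon_n$.

For a finite or infinite sequence $\mathbf T$ with $T_0=0$ and $T_1=1$, put $z_0=0$, put $z_j=\frac{j+1}j(T_{j+1}-1)$ for $j\ge1$, and write
\[
y_j=T_{j+1}-T_j,\qquad \mu_j=z_{j+1}-z_j,\qquad a_j=\mu_j/y_j .
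\]
If $\mathbf T$ is the sequence of thresholds of $F$, then \eqref{eq:dp} says that $z_j=\int_0^{T_j}F$, so \emph{$a_j$ is the average of $F$ over $[T_j,T_{j+1}]$}. In general, $y_0=1$, $\mu_0=2y_1$, and for $j\ge1$,
\begin{equation}\label{eq:mu}
\mu_j=\frac{j+2}{j+1}T_{j+2}-\frac{j+1}jT_{j+1}+\frac1{j(j+1)}
=\frac{j+2}{j+1}y_{j+1}-\frac1{j(j+1)}\sum_{\ell=1}^jy_\ell .
\end{equation}
These two expressions are called $\mu_j(\mathbf T)$ and $A_j(\mathbf y)$ by \citet{PV24}. The second program is
\[
\inf\Big\{(1+\varepsilon)nT_n-\sum_{j=0}^\infty y_jP_n(a_j)\Big\},\tag*{$\PI$}
\]
taken over the infinite sequences with $T_0=0$ and $T_1=1$ such that
\begin{enumerate}[itemsep=0pt,label=(\Roman*)]
\item $\mathbf T$ is strictly increasing, $T_j/j\to0$ and $y_j\to0$;
\item $a_j\le1$ for all $j$;
\item $a_j$ is non-decreasing in $j$.
\end{enumerate}
The third program keeps only $T_0,\dots,T_n$, or equivalently $\mathbf y=(y_1,\dots,y_{n-1})$. With $K_n=\{\mathbf y\in\RR_+^{n-1}:\mu_1,\dots,\mu_{n-2}\ge0\}$, it is
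\[
\inf_{\mathbf y\in K_n}\Upsilon(\mathbf y),\qquad
\Upsilon(\mathbf y)=(1+\varepsilon)nT_n-N(1+z_{n-1}-T_{n-1})-\sum_{j=0}^{n-2}y_jP_n(a_j).\tag*{$\PC$}
\]
It is convex because $y_jP_n(\mu_j/y_j)$ is the perspective of a concave function. Where a denominator $y_j$ vanishes, $\Upsilon$ is understood, as usual, as its lower limit from the interior. We may therefore take the infimum over the interior of $K_n$, where all $y_j$ and $a_j$ are positive.

\paragraph{A Common Form for the Objectives.}
Let
\[
D(t)=N(1-t)-P_n(t)
\]
be the gap between $P_n$ and its tangent at $1$. On $[0,\infty)$ this function is strictly convex with $D(1)=D'(1)=0$, and so $D\ge0$. A distribution with mean one has $\int_0^\infty(1-F)=1$. For a sequence, telescoping gives
\[
\sum_{j=0}^{k-1}y_j(1-a_j)=T_k-z_k=1-y_k-\frac{T_{k+1}-1}k ,
\]
which tends to $1$ under (I). We substitute $P_n(t)=N(1-t)-D(t)$ in each objective, taking $k\to\infty$ for $\PI$ and $k=n-1$ for $\PC$. The objectives become
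\begin{alignat}{2}
&\PPhi:\qquad&&(1+\varepsilon)n\tau_n-N+\int_0^\infty D(F(x))\dd x,\label{eq:Phi}\\
&\PI:&&(1+\varepsilon)nT_n-N+\sum_{j=0}^\infty y_jD(a_j),\label{eq:I}\\
&\PC:&&(1+\varepsilon)nT_n-N+\sum_{j=0}^{n-2}y_jD(a_j).\label{eq:C}
\end{alignat}

\paragraph{Comparing the Three Values.}
Each program relaxes the one before it, and sorting leads from the last back to the first.

\begin{lemma}\label{lem:relax}
We have $\val\PC\le\val\PI\le\val\PPhi$.
\end{lemma}

\begin{lemma}[Sorting]\label{lem:sort}
For every $\mathbf y$ in the interior of $K_n$ and every $\eta\in(0,1)$, there is $F\in\calF$ with mean one such that
\[
(1+\varepsilon)G_n(F)-E_n(F)\le\Upsilon(\mathbf y)+\frac{D(\eta)}{1-\eta}.
\]
\end{lemma}

\paragraph{Evaluating the Convex Program.}
Let $\beta_n(t)=P_n(t)-tP_n'(t)=n+\sum_{\ell=1}^n(\ell-1)t^\ell$. With the convention $\alpha_{n-1}=1$, so that $\beta_n(\alpha_{n-1})=N$, the first-order system of \citet{PV24} in the unknowns $\alpha_0,\dots,\alpha_{n-2}$ is
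\[
\begin{aligned}
P_n'(\alpha_{n-2})&=(n-1)(1+\varepsilon)-N,\\
P_n'(\alpha_{j-1})-P_n'(\alpha_j)&=\frac j{j+1}\big(\beta_n(\alpha_{j+1})-\beta_n(\alpha_j)\big)\qquad(1\le j\le n-2).
\end{aligned}\tag*{$\PS$}
\]
Their parameter $\varepsilon_n'$ is the infimum of the $\varepsilon\ge0$ for which $\PS$ has no solution with $0<\alpha_0<\dots<\alpha_{n-2}<1$.

\begin{lemma}\label{lem:value}
The function $v(\varepsilon)=\val\PC$ is continuous on $[0,\infty)$, and for each $\varepsilon$ one of the following holds.
\begin{enumerate}[itemsep=0pt,label=\normalfont(\alph*)]
\item The system $\PS$ has a unique non-negative solution, and $0<\alpha_0<\dots<\alpha_{n-2}<1$. The point with $a_j=\alpha_j$ for all $j$ is optimal for $\PC$, and $v(\varepsilon)=(1+\varepsilon)n-\beta_n(\alpha_0)<n\varepsilon$.
\item The system $\PS$ has no positive solution, and $v(\varepsilon)=n\varepsilon$.
\end{enumerate}
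Case {\normalfont(a)} holds for $\varepsilon=0$, and case {\normalfont(b)} holds for all large $\varepsilon$.
\end{lemma}

\paragraph{Characterizing the Competitive Ratio.}
The following statement contains Theorem~2 of \citet{PV24} and removes its restriction to $\varepsilon\le\varepsilon_n'$.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $\varepsilon\ge0$, the programs $\PPhi$, $\PI$ and $\PC$ have the same value $v(\varepsilon)$. The number $\varepsilon_n=1/\gamma_n-1$ is the unique zero of $v$, and $0<\varepsilon_n<\varepsilon_n'$. It is also the only $\varepsilon\ge0$ for which $\PS$ has a positive solution with $\beta_n(\alpha_0)=(1+\varepsilon)n$.
\end{theorem}

\begin{proof}
Since $D(1)=D'(1)=0$, letting $\eta\to1$ in Lemma~\ref{lem:sort} gives $\val\PPhi\le\val\PC$. By Lemma~\ref{lem:relax}, the three values coincide. In particular, $v(\varepsilon)\ge0$ exactly when $\varepsilon\ge\varepsilon_n$.

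By Lemma~\ref{lem:value}, $\varepsilon_n'$ is the infimum of the set $\{\varepsilon\ge0:v(\varepsilon)=n\varepsilon\}$, which is closed and non-empty and does not contain $0$. Therefore
\[
v(0)<0<n\varepsilon_n'=v(\varepsilon_n').
\]
The function $v$ is continuous, and it is strictly increasing because the coefficient of $\varepsilon$ in $\Upsilon$ is $nT_n\ge n$. So $v$ has exactly one zero, which lies in $(0,\varepsilon_n')$ and equals $\varepsilon_n$. The last assertion follows from the formula for $v$ in case (a).
\end{proof}

For example, when $n=2$ we have $\Upsilon=2\varepsilon-(1-\varepsilon)a_0+a_0^2$, which gives $\varepsilon_2'=1$ and $\varepsilon_2=5-2\sqrt6$. For any $n$, the construction in Lemma~\ref{lem:sort}, applied to the optimal point at $\varepsilon_n$, gives instances with at most $n+1$ atoms whose ratios tend to $\gamma_n$ as $\eta\to1$.

\subsection{Proofs of Lemma~\ref{lem:relax} and Lemma~\ref{lem:sort}}\label{sub:cycle}

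\begin{proof}[Proof of Lemma~\ref{lem:relax}]
If $\mathbf T$ is feasible for $\PI$, then $a_j\ge a_0=2y_1>0$ for all $j$, so $(y_1,\dots,y_{n-1})\in K_n$. As $D\ge0$, the quantity \eqref{eq:C} is at most \eqref{eq:I}. This proves the first inequality.

For the second, let $F\in\calF$ have mean one and let $\mathbf T$ be its sequence of thresholds, so that $z_j=\int_0^{T_j}F$. Since $X$ is not constant, $z_1>0$, and so $T_2>T_1$. If $j\ge2$ and $T_j>T_{j-1}\ge1$, then $z_j\ge z_{j-1}>0$, and \eqref{eq:dp} gives $T_{j+1}>T_j$. Thus $\mathbf T$ is strictly increasing. If it is bounded, then $y_j\to0$. If it is unbounded, then
\[
y_j\le1+z_j-T_j=\int_{T_j}^\infty(1-F(x))\dd x\longrightarrow0
\]
as well. Averaging gives $T_j/j\to0$, so (I) holds. Since $a_j$ is the average of $F$ over $[T_j,T_{j+1}]$, conditions (II) and (III) hold, and Jensen's inequality gives
\[
y_jD(a_j)\le\int_{T_j}^{T_{j+1}}D(F(x))\dd x .
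\]
Summing over $j$ and using $D\ge0$, we see that \eqref{eq:I} is at most \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Let $f$ be the step function equal to $a_j$ on $[T_j,T_{j+1})$ for $0\le j\le n-2$. Lower to $\eta$ every step that is higher than $\eta$, and then arrange the steps in increasing order of height, keeping their widths. Call the result $g$, and set $g=\eta$ on $[T_{n-1},\infty)$. Neither lowering steps nor putting the lowest ones first can increase the integral over an initial interval. Hence
\begin{equation}\label{eq:sorted}
\int_0^{T_j}g(x)\dd x\le\int_0^{T_j}f(x)\dd x=z_j\qquad(1\le j\le n-1).
\end{equation}
Since $g\le\eta$, there is $c\le1/(1-\eta)$ with $\int_0^c(1-g)=1$. Let $F=g$ on $[0,c)$ and $F=1$ on $[c,\infty)$. This is a distribution function with mean one and with atoms at $0$ and $c$, so $F\in\calF$.

We claim that the thresholds of $F$ satisfy $\tau_j\le T_j$ for $1\le j\le n$. This holds for $j=1$. No value exceeds $c$, so $\tau_j\le c$, and $F=g$ on $[0,\tau_j)$. If $\tau_j\le T_j$ and $j<n$, then \eqref{eq:dp} and \eqref{eq:sorted} give
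\[
\tau_{j+1}=1+\frac j{j+1}\int_0^{\tau_j}g(x)\dd x\le1+\frac j{j+1}z_j=T_{j+1},
\]
which proves the claim.

Finally, each point of $[0,c)$ either lies in a step that kept its height $a_j$ or has $g=\eta$. Since $D\ge0$ and $D(1)=0$,
\[
\int_0^\infty D(F(x))\dd x=\int_0^cD(g(x))\dd x\le\sum_{j=0}^{n-2}y_jD(a_j)+\frac{D(\eta)}{1-\eta}.
\]
Together with $\tau_n\le T_n$, this shows that \eqref{eq:Phi} exceeds \eqref{eq:C} by at most $D(\eta)/(1-\eta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:value}}\label{sub:value}

We work with the slopes of lines supporting $D$. Unlike the solutions of $\PS$, these slopes are defined for every $\varepsilon$.

\begin{proof}[Proof of Lemma~\ref{lem:value}]
For $\lambda\ge0$, let $\phi(\lambda)=\min_{t\ge0}\{D(t)+\lambda t\}$. Since $D'(0)=1-N$, the unique minimizer $t$ is $0$ if $\lambda\ge N-1$. Otherwise it is the root in $(0,1]$ of $\lambda=-D'(t)=N+P_n'(t)$. In both cases
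\[
\phi(\lambda)=D(t)-tD'(t)=N-\beta_n(t).
\]
The function $\phi$ is continuous and non-decreasing, with $\phi(0)=0$ and $\phi\le N-n$. Writing $\phi_j=\phi(\lambda_j)$, define
\begin{equation}\label{eq:slopes}
\lambda_{n-1}=0,\qquad\lambda_{n-2}=(1+\varepsilon)(n-1),\qquad
\lambda_{j-1}=\lambda_j+\frac j{j+1}(\phi_j-\phi_{j+1})\quad(j=n-2,\dots,1),
\end{equation}
and let $\alpha_j$ be the minimizer for $\lambda_j$. Downward induction gives $\lambda_0\ge\dots\ge\lambda_{n-1}=0$. In particular, every $\lambda_j$ is well defined and continuous in $\varepsilon$.

\medskip
\noindent\textbf{The value.}
Let $\mathbf y$ be in the interior of $K_n$. Summing by parts, applying \eqref{eq:slopes}, and summing by parts again, we get
\begin{align*}
\sum_{j=0}^{n-2}\lambda_j\mu_j=\sum_{j=1}^{n-1}(\lambda_{j-1}-\lambda_j)z_j
&=(1+\varepsilon)n(T_n-1)+\sum_{j=1}^{n-2}(\phi_j-\phi_{j+1})(T_{j+1}-1)\\
&=(1+\varepsilon)n(T_n-1)+\sum_{j=1}^{n-2}\phi_jy_j .
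\end{align*}
We use this to eliminate $T_n$ from \eqref{eq:C}. Since $y_0=1$ and $\phi_0=N-\beta_n(\alpha_0)$, the result is
\begin{equation}\label{eq:identity}
\Upsilon(\mathbf y)=(1+\varepsilon)n-\beta_n(\alpha_0)+\sum_{j=0}^{n-2}y_j\big[D(a_j)+\lambda_ja_j-\phi_j\big].
\end{equation}
Each bracket is non-negative and vanishes at $a_j=\alpha_j$. Moreover, every positive vector $(a_0,\dots,a_{n-2})$ comes from an interior point: set $y_1=a_0/2$ and solve \eqref{eq:mu}, with $\mu_j=a_jy_j$, for $y_2,\dots,y_{n-1}$ in turn. These $y_j$ are polynomials in the $a_j$, so they stay bounded as $a_j\to\alpha_j$. Hence
\[
v(\varepsilon)=(1+\varepsilon)n-\beta_n(\alpha_0)=(1+\varepsilon)n-N+\phi(\lambda_0)\qquad\text{for every }\varepsilon\ge0,
\]
and $v$ is continuous.

\medskip
\noindent\textbf{The two cases.}
The substitution $\lambda_j=N+P_n'(\alpha_j)$ turns $\PS$ into \eqref{eq:slopes}. By downward induction, any non-negative solution of $\PS$ must therefore be our vector $\alpha$.

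If $\lambda_0\ge N-1$, then $\alpha_0=0$ and $\beta_n(\alpha_0)=n$, which is case (b). If $\lambda_0<N-1$, then every $\lambda_j$ is below $N-1$, so $\alpha$ is positive and solves $\PS$. As $\phi$ is strictly increasing on $[0,N-1]$, the induction above now gives $\lambda_0>\dots>\lambda_{n-1}$, that is, $\alpha_0<\dots<\alpha_{n-1}=1$. With \eqref{eq:identity} and $\beta_n(\alpha_0)>n$, this is case (a).

For large $\varepsilon$ we have $\lambda_0\ge\lambda_{n-2}\ge N-1$. For $\varepsilon=0$, summing \eqref{eq:slopes} gives
\[
\lambda_0\le(n-1)+\frac{n-2}{n-1}\,\phi_1<(n-1)+(N-n)=N-1 .\qedhere
\]
\end{proof}

\end{document}
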